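\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\En}{{\mathbb N}}
\newcommand{\fA}{{\mathcal A}}
\newcommand{\fC}{{\mathcal C}}
\newcommand{\fI}{{\mathcal I}}
\newcommand{\fJ}{{\mathcal J}}
\newcommand{\fP}{{\mathcal P}}
\newcommand{\fT}{{\mathcal T}}
\newcommand{\fW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wbar}[1]{\overline{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ze}{\mathrm{ZE}}

\begin{document}

\title[Topologies and idempotents: a short proof]{A short proof of the correspondence between weakly almost periodic topologies, idempotents and ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

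\begin{abstract}
Let $G$ be a topological group. We give a short, elementary proof of Spronk's theorems relating the weakly almost periodic topologies on $G$, the central idempotents of the compactification $G^\fW$, and the Eberlein-de Leeuw-Glicksberg ideals of $\fW(G)$. We start from the universal property of $G^\fW$ and prove everything else, including the joint continuity theorem that is needed. The argument uses no structure theory of compact semigroups, no Cauchy filters and no Haar measure.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Decompositions and idempotents}
Let $G$ be a topological group. Eberlein \cite{eberlein} and de Leeuw and Glicksberg \cite{deleeuwg} split the algebra of weakly almost periodic functions as
\begin{equation}\label{eq:classical}
\fW(G)=\fA\fP(G)\oplus\fW_0(G),
\end{equation}
the sum of the almost periodic functions and an ideal. The projection onto the first summand is translation by a central idempotent of the weakly almost periodic compactification $G^\fW$.

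Spronk \cite{spronk} accounted for all central idempotents of $G^\fW$, extending work of Ruppert \cite{ruppert} on locally compact abelian groups. His main theorem \cite[Theo.\ 2.8]{spronk} matches them with the weakly almost periodic topologies on $G$, taken up to compact extensions of their completions. Its companion \cite[Theo.\ 3.2]{spronk} matches them with the decompositions of $\fW(G)$ which resemble (\ref{eq:classical}).

The proof in \cite{spronk} is the only one we know in this generality. It quotes the Ellis-Lawson joint continuity theorem, the completeness of maximal subgroups, and the structure theory of minimal ideals in compact semigroups. It then compares topologies in one direction by refining Cauchy filters, and in the other by averaging over a compact group. The special case of pre-locally compact topologies is also treated, by way of Fourier algebras, in \cite[Sec.\ 2]{spronkst}.

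\subsection{Plan}
We prove the two theorems as Theorems \ref{theo:galois} and \ref{theo:ideals}. The maps in them are those of \cite{ruppert,spronk}, but their properties are obtained from three short lemmas.

Lemma \ref{lem:joint} is the joint continuity statement we need, proved by a single induction. Lemma \ref{lem:least} replaces the structure theory. The point is that the semigroups which occur are closed under the involution of $G^\fW$, and this forces a minimal left ideal to equal its own adjoint, hence to be a group. Lemma \ref{lem:fibre} replaces both the filters and the averaging: one topology is co-compact in another exactly when a certain fibre consists of invertible elements. The theorem on ideals then comes from evaluating a projection at the identity.

The statements we obtain are slightly stronger than the original ones. The group $G$ is arbitrary, and the implication from co-compactness to equality of idempotents becomes an equivalence. One point of wording needs care. The proof of \cite[Theo.\ 3.2 (ii)]{spronk} uses translation invariance of the complementary subalgebra, which is not listed in the definition preceding it. We include it in the definition, and Example \ref{ex:perm} shows that the assertion is false without it.

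\section{Topologies and central idempotents}

\subsection{Compact monoids and joint continuity}
In this paper a {\it compact monoid} is a compact Hausdorff space with a separately continuous associative multiplication and an identity $1$. Its invertible elements are called {\it units}, and the group of units carries the relative topology. Idempotents are partially ordered by putting $e\leq f$ when $ef=fe=e$.

The first lemma is a form of the theorem of Ellis \cite{ellis} and Lawson \cite{lawson}; compare \cite[II.4.11]{ruppertB}. It is commonly derived from a category theorem such as Namioka's \cite{namioka}. We instead build a violation of Grothendieck's double limit condition \cite{grothendieck}. The link between joint continuity and weak almost periodicity is an old one, see Troallic \cite{troallic}, and we claim no priority for this approach.

\begin{lemma}\label{lem:joint}
Let $S$ be a compact monoid and $x,s\in S$. Let $(s_i,g_i)$ be a net in $S\times S$ in which each $g_i$ is a unit. If $s_i\to s$ and $g_ix\to x$, then $s_ig_ix\to sx$.
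\end{lemma}

\begin{proof}
Suppose not. Since $sg_ix\to sx$, Urysohn's lemma gives a continuous $u:S\to[0,3]$ such that, after passing to a subnet, $u(s_ig_ix)=0$ and $u(sg_ix)>2$ for all $i$. For $p=(a,b)$ in $S^2$ and $y$ in $S$ put
\[
d(p,y)=|u(ay)-u(by)|.
\]
This is continuous in $p$ for fixed $y$, and in $y$ for fixed $p$. We shall choose units $t_0=1,t_1,t_2,\dots$ and points $p_1,p_2,\dots$ of $S^2$ with
\begin{equation}\label{eq:order}
d(p_n,t_mx)<1\text{ if }m<n,\qquad d(p_n,t_mx)>2\text{ if }m\geq n.
\end{equation}
Suppose the terms of index less than $n$ have been chosen. Write $t=t_{n-1}$ and try
\[
t_n=tg_i,\qquad p_n=(s_it^{-1},st^{-1}).
\]
For every $i$ we have $d(p_n,t_nx)=|u(s_ig_ix)-u(sg_ix)|>2$. As $i$ increases, $d(p_n,t_mx)\to0$ for $m<n$, because $s_i\to s$. Also $d(p_k,t_nx)\to d(p_k,t_{n-1}x)>2$ for $1\leq k<n$, because $g_ix\to x$. So any sufficiently large $i$ will do.

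Let $p$ and $y$ be cluster points of $(p_n)$ and $(t_mx)$. Passing to the limit in (\ref{eq:order}) first in $n$ and then in $m$ gives $d(p,y)\leq1$. The other order gives $d(p,y)\geq2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:units}
The units of a compact monoid form a topological group.
\end{corollary}

\begin{proof}
Let $g_i\to g$ be units and let $s_i\to s$. The lemma with $x=1$ gives $s_ig_i=(s_ig)(g^{-1}g_i)\to sg$, so multiplication of units is continuous. Taking $s_i=g_i^{-1}$ along a convergent subnet, we find that each cluster point $s$ of $(g_i^{-1})$ has $sg=1$. By compactness, $g_i^{-1}\to g^{-1}$.
\end{proof}

\subsection{The involution and least idempotents}
Let $(G,\tau_G)$ be any topological group. We write $\fW(G)$ for the C*-algebra of bounded continuous functions on $G$ whose translates form a relatively weakly compact set, and $G^\fW$ for its spectrum. We use only the following basic facts, for which see \cite{berglundjm,deleeuwg}.

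$\bullet$ $G^\fW$ is a compact monoid, and evaluation $\eps:G\to G^\fW$ is a continuous homomorphism with dense range.

$\bullet$ Each continuous homomorphism with dense range from $G$ to a compact monoid $S$ is the composite of $\eps$ with a continuous surjective homomorphism $G^\fW\to S$.

We identify $\fW(G)$ with $\fC(G^\fW)$, and write $g$ for $\eps(g)$ even if $\eps$ is not injective. Translates are given by $u\cdot s(t)=u(st)$ and $s\cdot u(t)=u(ts)$ for $s,t$ in $G^\fW$. The set of central idempotents of $G^\fW$ is denoted by $\ze(G^\fW)$.

Apply the second fact to $g\mapsto g^{-1}$, regarded as a map into the opposite monoid of $G^\fW$. We get a continuous map $s\mapsto s^*$ of $G^\fW$ with $g^*=g^{-1}$ for $g$ in $G$, with $(st)^*=t^*s^*$, and, by density, with $s^{**}=s$. For $s,x$ in $G^\fW$ we have
\begin{equation}\label{eq:star}
sx=x\quad\Rightarrow\quad s^*x=x.
\end{equation}
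Indeed, take $(g_i)$ in $G$ with $g_i\to s$. Then $g_i^{-1}\to s^*$ and $g_ix\to x$, so $x=g_i^{-1}g_ix\to s^*x$ by Lemma \ref{lem:joint}.

This cancellation also appears in the proof of \cite[Theo.\ 2.7]{spronk}, where it is credited to \cite{berglundjm}. Involutions and central idempotents of compactifications are used to study group topologies in \cite{uspenskij,benyaacovt}. The next lemma is a special case of a theorem of Ruppert \cite[II.4.13]{ruppertB}. The extra hypothesis $N^*=N$ holds in our application, and it permits a direct proof.

\begin{lemma}\label{lem:least}
Let $N$ be a non-empty closed subsemigroup of $G^\fW$ with $N^*=N$. Then $N$ has a least idempotent $e$, and $eN$ is a group with identity $e$.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, $N$ has a minimal non-empty closed left ideal $L$. Then $L^*$ is a right ideal of $N$. Let $x\in L$. Minimality gives $Lx=L$, so $sx=x$ for some $s$ in $L$. By (\ref{eq:star}), $x=s^*x\in L^*$. Thus $L\subseteq L^*$, and so $L=L^*$.

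It follows that $L$ is a two-sided ideal, and that $xL=(Lx^*)^*=L=Lx$ for each $x$ in $L$. Hence $L$ is a group, and its identity $e$ satisfies $eN=L$. If $f$ is an idempotent of $N$, then $ef$ and $fe$ lie in $L$, so $ef=efe=fe$. This element is an idempotent of the group $L$, so it equals $e$.
\end{proof}

\subsection{Weakly almost periodic topologies}
Let $\tau\subseteq\tau_G$ be a group topology, not necessarily Hausdorff. The $\tau$-continuous members of $\fW(G)$ form the algebra $\fW^\tau(G)$ of weakly almost periodic functions of $(G,\tau)$. We denote its spectrum by $G^\fW_\tau$, and the group of units of this compact monoid by $G_\tau$. (This group is the $\tau$-completion of $G$, as defined in \cite{spronk}. We shall not use its completeness.)

Restriction of characters gives continuous surjective homomorphisms
\[
q_\tau:G^\fW\to G^\fW_\tau
\qquad\text{and}\qquad
q^{\tau_2}_{\tau_1}:G^\fW_{\tau_2}\to G^\fW_{\tau_1}\quad(\tau_1\subseteq\tau_2),
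\]
with $q^{\tau_2}_{\tau_1}\circ q_{\tau_2}=q_{\tau_1}$. By density of $G$, they respect the involutions. Note that $q_\tau(s)=q_\tau(t)$ if and only if $u(s)=u(t)$ for all $u$ in $\fW^\tau(G)$. Let $\eta^{\tau_2}_{\tau_1}:G_{\tau_2}\to G_{\tau_1}$ be the restriction of $q^{\tau_2}_{\tau_1}$ to the units.

\begin{definition}[\cite{spronk}]
A group topology $\tau\subseteq\tau_G$ is {\it weakly almost periodic} if it is the initial topology of $\fW^\tau(G)$. The set of these topologies is $\fT(G)$. For $\tau_1,\tau_2$ in $\fT(G)$ we write $\tau_1\subseteq_c\tau_2$, and call the inclusion {\it co-compact}, if $\tau_1\subseteq\tau_2$ and $\eta^{\tau_2}_{\tau_1}$ is open with compact kernel.
\end{definition}

\begin{lemma}\label{lem:fibre}
Let $\tau_1\subseteq\tau_2$ in $\fT(G)$, and $q=q^{\tau_2}_{\tau_1}$. Then $\tau_1\subseteq_c\tau_2$ if and only if $q^{-1}(1)$ consists of units.
\end{lemma}

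\begin{proof}
Write $\eta=\eta^{\tau_2}_{\tau_1}$ and $K=\ker\eta$.

($\Leftarrow$) Here $K=q^{-1}(1)$, which is compact. If $q(s)$ is a unit, choose $t$ with $q(t)=q(s)^{-1}$. Then $st$ and $ts$ lie in $K$, so $s$ is a unit. Thus $G_{\tau_2}=q^{-1}(G_{\tau_1})$, and $\eta$ inherits from $q$ the property of being a closed surjection. For open $V\subseteq G_{\tau_2}$, the set $\eta(V)$ is the complement of $\eta(G_{\tau_2}\setminus VK)$, hence is open.

($\Rightarrow$) Let $q(s)=1$, and take units $g_i\to s$, so that $\eta(g_i)\to1$. Let $C$ be a closed neighbourhood of $K$ in $G^\fW_{\tau_2}$. As $K$ is compact and $G_{\tau_2}$ is a topological group, $VK\subseteq C$ for some neighbourhood $V$ of $1$ in $G_{\tau_2}$. As $\eta$ is open, we eventually have $\eta(g_i)\in\eta(V)$, that is, $g_i\in VK$. Hence $s\in C$. The intersection of all such $C$ is $K$, so $s\in K$.
\end{proof}

\subsection{The Galois connection}
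We can now prove \cite[Theo.\ 2.8]{spronk}, together with the converse implication in (ii).

\begin{theorem}\label{theo:galois}
There are order-preserving maps
\[
T:\ze(G^\fW)\to\fT(G)\qquad\text{and}\qquad E:\fT(G)\to\ze(G^\fW)
\]
with the following properties.

{\bf (i)} $E\circ T=\id_{\ze(G^\fW)}$.

{\bf (ii)} If $\tau_1\subseteq\tau_2$ in $\fT(G)$, then $\tau_1\subseteq_c\tau_2$ if and only if $E(\tau_1)=E(\tau_2)$.

{\bf (iii)} $\tau\subseteq_c T(E(\tau))$ for each $\tau$ in $\fT(G)$.

\noindent In particular, $E$ restricts to an order isomorphism from $\wbar{\fT}(G)=T(\ze(G^\fW))$ onto $\ze(G^\fW)$, whose inverse is $T$.
\end{theorem}

\begin{proof}
(I) {\it The map $T$.} For $e$ in $\ze(G^\fW)$, let $T(e)$ be the initial topology of the map $g\mapsto eg$ from $G$ to $G^\fW$. This map is a continuous homomorphism into the units of the compact monoid $eG^\fW$. By Corollary \ref{cor:units}, $T(e)$ is a group topology contained in $\tau_G$. We claim that
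\begin{equation}\label{eq:WTe}
\fW^{T(e)}(G)=\{u\in\fW(G):u=u\cdot e\}=\fW(G)\cdot e.
\end{equation}
The second equality holds since $e^2=e$, and each $u\cdot e$ is plainly $T(e)$-continuous. Conversely, let $u\in\fW^{T(e)}(G)$, and take $(g_i)$ in $G$ with $g_i\to e$. For $g$ in $G$ we have $eg_ig\to eg$, which says that $g_ig\to g$ in $T(e)$. Hence $u(g)=\lim_iu(g_ig)=u(eg)$, proving (\ref{eq:WTe}). The functions $u\cdot e$ generate $T(e)$, so $T(e)\in\fT(G)$. Moreover, (\ref{eq:WTe}) shows that
\begin{equation}\label{eq:qTe}
q_{T(e)}(s)=q_{T(e)}(t)\quad\Leftrightarrow\quad es=et.
\end{equation}

(II) {\it The map $E$.} For $\tau$ in $\fT(G)$, the set $S_\tau=q_\tau^{-1}(1)$ is a closed submonoid of $G^\fW$ with $S_\tau^*=S_\tau$. By Lemma \ref{lem:least} it has a least idempotent $E(\tau)$, and $K_\tau=E(\tau)S_\tau$ is a group. Conjugation by an element of $G$ is an automorphism of $S_\tau$, so it fixes the least idempotent. By density, $E(\tau)$ is central. By (\ref{eq:qTe}) we have $S_{T(e)}=\{s:es=e\}$, whose least idempotent is $e$. This proves (i).

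(III) {\it Adjunction.} For $\tau$ in $\fT(G)$ and $e$ in $\ze(G^\fW)$,
\begin{equation}\label{eq:adjoint}
\tau\subseteq T(e)\quad\Leftrightarrow\quad q_\tau(e)=1\quad\Leftrightarrow\quad E(\tau)\leq e.
\end{equation}
Indeed, $\tau\subseteq T(e)$ is equivalent to $\fW^\tau(G)\subseteq\fW^{T(e)}(G)$. By (\ref{eq:WTe}), this says that $q_\tau(es)=q_\tau(s)$ for all $s$, that is, $q_\tau(e)=1$. If $q_\tau(e)=1$, then $E(\tau)\leq e$ by the choice of $E(\tau)$. For the converse, apply $q_\tau$ to $E(\tau)e=E(\tau)$.

In particular, $\tau\subseteq T(E(\tau))$. If $\tau_1\subseteq\tau_2$, then $\tau_1\subseteq T(E(\tau_2))$, so $E(\tau_1)\leq E(\tau_2)$. If $e_1\leq e_2$, then $E(T(e_1))\leq e_2$, so $T(e_1)\subseteq T(e_2)$.

(IV) {\it Co-compactness.} Let $\tau_1\subseteq\tau_2$ and $e=E(\tau_1)$. Since $q_{\tau_2}$ is surjective, the fibre in Lemma \ref{lem:fibre} is $F=q_{\tau_2}(S_{\tau_1})$. If $F$ consists of units, then the idempotent $q_{\tau_2}(e)$ is $1$. So $E(\tau_2)\leq e$ by (\ref{eq:adjoint}), and equality holds by (III). Conversely, if $E(\tau_2)=e$, then $q_{\tau_2}(e)=1$. So
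\[
F=q_{\tau_2}(eS_{\tau_1})=q_{\tau_2}(K_{\tau_1})
\]
is a group with identity $1$, and consists of units. This proves (ii). Finally, (iii) is (ii) applied to $\tau\subseteq T(E(\tau))$, in view of (i).
\end{proof}

The proof also yields the identifications used in the later parts of \cite{spronk}.

\begin{corollary}\label{cor:ident}
Let $\tau\in\fT(G)$ and $e=E(\tau)$. Then $q_{T(e)}$ restricts to a topological isomorphism $eG^\fW\cong G^\fW_{T(e)}$, which carries $K_\tau$ onto $\ker\eta^{T(e)}_\tau$.
\end{corollary}

\begin{proof}
By (\ref{eq:qTe}), the restriction is a continuous bijective homomorphism between compact monoids. The last assertion is the formula for $F$ in (IV).
\end{proof}

\section{Eberlein-de Leeuw-Glicksberg ideals}

\subsection{The classification}
Below, translation invariance refers to both left and right translation by $G$.

\begin{definition}\label{def:edlg}
A proper closed ideal $\fJ$ of $\fW(G)$ is an {\it Eberlein-de Leeuw-Glicksberg ideal} (E-dL-G ideal) if it is translation invariant and $\fW(G)=\fA\oplus\fJ$ for some translation-invariant C*-subalgebra $\fA$.
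\end{definition}

The following is \cite[Theo.\ 3.2]{spronk}.

\begin{theorem}\label{theo:ideals}
{\bf (i)} Let $\tau\in\wbar{\fT}(G)$. Then $\fW^\tau(G)=\fW(G)\cdot E(\tau)$, the set
\[
\fI(\tau)=\{u\in\fW(G):u\cdot E(\tau)=0\}
\]
is an E-dL-G ideal, and $\fW(G)=\fW^\tau(G)\oplus\fI(\tau)$.

{\bf (ii)} If $\fJ$ is an E-dL-G ideal, with complement $\fA$ as in Definition \ref{def:edlg}, then $\fJ=\fI(\tau)$ and $\fA=\fW^\tau(G)$ for some $\tau$ in $\wbar{\fT}(G)$.
\end{theorem}

\begin{proof}
(i) Write $\tau=T(e)$, so that $e=E(\tau)$. The map $u\mapsto u\cdot e$ is an idempotent unital $*$-endomorphism of $\fW(G)$, and commutes with translations since $e$ is central. Its kernel is $\fI(\tau)$, and its range is $\fW^\tau(G)$ by (\ref{eq:WTe}).

(ii) Let $P$ be the projection onto $\fA$ along $\fJ$. It is non-zero, is multiplicative, and commutes with translations. Hence $\chi(u)=(Pu)(1)$ is a multiplicative linear functional, and
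\[
(Pu)(g)=\chi(u\cdot g)=\chi(g\cdot u)\qquad\text{for }g\text{ in }G.
\]
In particular $\chi\neq0$, so $\chi$ is evaluation at a point $e$ of $G^\fW$. The display now reads $(Pu)(g)=u(ge)=u(eg)$. By density, $e$ is central and $Pu=u\cdot e$, and then $P^2=P$ gives $e^2=e$. Take $\tau=T(e)$.
\end{proof}

\subsection{Invariance of the complement}
We close by showing that the invariance of $\fA$ cannot be dropped from Definition \ref{def:edlg}, even when $G$ is Hausdorff and $\tau_G\in\fT(G)$, as is assumed in \cite{spronk}.

\begin{example}\label{ex:perm}
Let $G$ be the group of all permutations of $\En$, with the topology of pointwise convergence. By Glasner and Megrelishvili \cite[Theo.\ 12.2]{glasnerm}, $G^\fW$ is the monoid of partial bijections of $\En$. We identify these with their graphs, and the topology is then inherited from $\{0,1\}^{\En\times\En}$; see also \cite[Sec.\ 2.2]{benyaacovt}. The group $G$ embeds homeomorphically, so $\tau_G\in\fT(G)$.

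The graphs with at most one point form a closed two-sided ideal $H$ of $G^\fW$. Hence $\fJ=\{u\in\fW(G):u|_H=0\}$ is a proper closed translation-invariant ideal of $\fW(G)$. Enumerate $\En\times\En$. For non-empty $s$ in $G^\fW$ let $r(s)$ consist of the first point of $s$, and let $r(\varnothing)=\varnothing$. Each coordinate of $r(s)$ depends on finitely many coordinates of $s$, so $r$ is a continuous retraction of $G^\fW$ onto $H$. Thus the unital C*-subalgebra $\fC(H)\circ r$ is a linear complement of $\fJ$.

If $\fJ$ were equal to some $\fI(\tau)$, then comparing zero sets would give $H=E(\tau)G^\fW$, and $H$ would have an identity. It has none, since an identity would have to contain $(n,n)$ for every $n$.
\end{example}

\end{document}
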